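\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\la}{\mathfrak{a}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Image}{\operatorname{Im}}

\begin{document}

\title[Grauert approximation with reductive symmetries]{Grauert approximation and versal deformations with reductive symmetries}
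\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Grauert's approximation theorem in the presence of a complex reductive group: a nested system of equivariant analytic equations, whose equivariant approximate solutions extend order by order, has a convergent equivariant solution. This answers a question of Doan. We also prove that the semi-universal deformation of an arbitrary compact complex space, or of a coherent sheaf on it, can be made equivariant under any reductive group of automorphisms, and is then complete among equivariant deformations.
\end{abstract}

\subjclass{32G05, 32B05, 13B40, 14L24}
\keywords{Approximation theorems, reductive groups, semi-universal deformations}

\maketitle

\section*{Introduction}

The construction of a local moduli space in analytic geometry often leads to a \emph{nested} system of equations, in which some of the unknown functions may depend only on the deformation parameters. Formal solutions of such a system cannot in general be approximated by convergent ones \cite{Gab}. Grauert's approximation theorem \cite{Gra72}, \cite[Section 8.2]{JP} gives a convergent solution under the stronger assumption that every approximate solution extends to the next order. When the object to be deformed has symmetries one wants a solution with the same symmetries. Since the system is not linear, this cannot be obtained by averaging a given solution.

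To be precise, let $G$ be a complex reductive group and let $V,U,W_0,W_1,W_2$ be representations of $G$. Denote by $x$ and $s$ the coordinates on $V$ and $U$, and put $B=\C\{x,s\}$ and $\m=(s)$. Consider an invariant ideal $I\subset\C\{s\}$ and an equivariant holomorphic germ
\[F\colon (V\oplus U\oplus W_0\oplus W_1,0)\to W_2.\]
By a \emph{pair} we mean an element
\[y=(\varphi,\psi)\in(\C\{s\}\otimes W_0)\oplus(B\otimes W_1)\]
vanishing at the origin, and we write $F(y)=F(x,s,\varphi(s),\psi(x,s))$. A pair is a \emph{solution of order $e$} if $F(y)\in(I+\m^{e+1})B\otimes W_2$. Such a solution is \emph{extendable} if $y+\eta$ is a solution of order $e+1$ for some pair $\eta$ which is homogeneous of degree $e+1$ in $s$. We do not ask $\eta$ to be equivariant.

\begin{bigtheorem}\label{thm.approx}
Let $y_0$ be an equivariant solution of order $e_0\ge0$. Assume that, for every $e\ge e_0$, every equivariant solution of order $e$ congruent to $y_0$ modulo $\m^{e_0+1}$ is extendable. Then there exists an equivariant pair $y$ such that
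\[y\equiv y_0\pmod{\m^{e_0+1}},\qquad F(y)\in IB\otimes W_2.\]
\end{bigtheorem}

For the trivial group this is Grauert's theorem. The equivariant form of Artin's theorem, which concerns systems without nesting, is due to Bierstone and Milman \cite{BM}. Whether Grauert's theorem has an equivariant form is asked by Doan in \cite[Section 2.2]{Doan26}. The difficulty is that Grauert's estimates hold on special polydiscs, which a nonabelian compact group does not preserve in general. As in \cite{BM}, we pass to the ring of invariants. We take the polydiscs there, and we show that the nesting condition can be imposed by an operator which is bounded for the resulting norms.

The second result concerns compact objects. Rim \cite{Rim} proved that a reductive group of automorphisms acts on the \emph{formal} semi-universal deformation. For algebraic moduli stacks the action is algebraic, by the slice theorem of Alper, Hall and Rydh \cite{AHR}. In the analytic category, Cathelineau \cite{Cat} treated actions which are trivial on the base, and Doan constructed convergent equivariant families for compact manifolds \cite{Doan21} and for isolated singularities \cite{Doan26}. As recalled in \cite[Section 2.1]{Doan26}, an equivariant version of the general construction of Bingener and Kosarew \cite{BK} was announced in 1987 but seems never to have appeared, and it is posed there as a problem. The next theorem gives equivariant families for compact objects, whatever their singularities; its terms are defined in Section~\ref{sec.groupoid}.

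\begin{bigtheorem}\label{thm.versal}
Let $\mathbf F$ be a category fibred in groupoids over complex spaces, whose $\Isom$ functors are representable. Let $X_0$ be an object over a point, having a semi-universal deformation $X$ over $(S,0)$, and let $\kappa\colon G\to\Aut(X_0)$ be a holomorphic homomorphism, with $G$ reductive.

Then $X$ has a $G$-equivariant structure, for which $(S,0)$ is an invariant subgerm of the representation $T_0S$. Every $G$-equivariant deformation of $X_0$ is equivariantly isomorphic to the pull-back of $X$ by an equivariant map. In particular, the equivariant structure is unique up to isomorphism.
\end{bigtheorem}

This applies to compact complex spaces, to coherent sheaves on them and to holomorphic maps between them. Reductivity cannot be dropped, already for smooth surfaces \cite{Doan19}. The proof takes the semi-universal family as given, however it was constructed, and averages in its groupoid of isomorphisms. Averaging of approximate homomorphisms goes back to Grove, Karcher and Ruh \cite{GKR}, and to Zung \cite{Zung} for Lie groupoids. Our groupoid may be singular and non-reduced, and in place of an iteration we use a normalization condition that has a unique solution.

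We point out that Theorem~\ref{thm.versal} does not make the construction of \cite{BK} itself equivariant. It does not cover objects with infinite dimensional automorphism groups, such as germs of strongly pseudoconvex spaces.

\medskip
\textbf{General notation.}
Complex spaces are Hausdorff and not necessarily reduced. The group $G$ may be disconnected; $K\subset G$ is a maximal compact subgroup, with Haar measure $dk$ of mass one. Representations are rational and finite dimensional. We refer to \cite{JP} for the basic properties of analytic algebras.

\bigskip
\section{Conventions on equivariant power series}

A germ of holomorphic map between representations is called \emph{equivariant} if it is $K$-equivariant. Equivalently, every homogeneous term of its Taylor series is $G$-equivariant. Invariant ideals are understood in the same sense.

Every germ converges on a $K$-invariant ball, so it can be averaged over $K$. Invariant submodules of $B\otimes W$ are closed in the adic topology, hence stable under averaging. If an equivariant germ is in the image of an equivariant matrix of germs, then by averaging it is the image of an equivariant germ.

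The words \emph{degree}, \emph{order} and \emph{homogeneous} refer to the variables $s$ only, and $f_n$ is the part of degree $n$ of $f$. We allow graded representations $W=\bigoplus_{n\ge0}W^n$, and then add $n$ to the degrees in $B\otimes W^n$. The representations $W_0,W_1,W_2$ are placed in degree zero. We write $\n=(x)$.

Choose generators $w_1,\dots,w_m$ of the algebra $\C[x,s]^G$ which are nonconstant and homogeneous both in $x$ and in $s$. Put $P=\C\{t_1,\dots,t_m\}$ and give $t_i$ the degree of $w_i$. The space $\Cov(W)$ of equivariant elements of $B\otimes W$ is a $P$-module via $t_i\mapsto w_i$. For each $W$, choose generators $Q_1,\dots,Q_r$ of the $\C[x,s]^G$-module $(\C[x,s]\otimes W)^G$, again homogeneous in both sets of variables, and let $d_j$ be the degree of $Q_j$.

We use the theorem of Luna \cite{Luna} (see also \cite{BM}) that an invariant convergent series on a representation of $G$ is a convergent series in any system of homogeneous generators of the polynomial invariants.

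\begin{lemma}\label{lem.luna}
The map $\pi\colon P^r\to\Cov(W)$, $\pi(b)=\sum_jb_j(w)Q_j$, is surjective. The same holds if the germs and the $b_j$ are allowed to depend on further variables on which $G$ acts trivially.
\end{lemma}

\begin{proof}
For $f\in\Cov(W)$, apply Luna's theorem to the invariant function $\langle\omega,f(x,s)\rangle$ on $V\oplus U\oplus W^*$. As generators take the $w_i$, the $\langle\omega,Q_j\rangle$ and invariants of degree at least two in $\omega$. The part linear in $\omega$ gives the required expression. Further invariant variables are simply added to the $w_i$.
\end{proof}

\bigskip
\section{Division of covariants}

Fix positive real numbers $\lambda_1,\dots,\lambda_m$, linearly independent over $\mathbb Q$. We consider the polyradii $\rho=(\tau^{\lambda_1},\dots,\tau^{\lambda_m})$, and ``for small $\rho$'' means for all sufficiently small $\tau>0$. Let $P_\rho\subset P$ be the Banach algebra with norm $\|\sum b_\alpha t^\alpha\|=\sum|b_\alpha|\rho^\alpha$.

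The following form of the division theorem is classical \cite{Gra72,HM}. We include the short proof.

\begin{lemma}\label{lem.division}
Let $M\colon P^q\to P^r$ be $P$-linear. For small $\rho$ there is a bounded $\C$-linear map $\Theta\colon P_\rho^r\to P_\rho^q$ such that $M\Theta f=f$ for every $f\in P_\rho^r\cap M(P^q)$.
\end{lemma}

\begin{proof}
Choose positive $\nu_1,\dots,\nu_r$ such that the $\lambda_i$ and the $\nu_j$ are linearly independent over $\mathbb Q$. Give the monomial $t^\alpha e_j$ the weight $\lambda\cdot\alpha+\nu_j$, and use on $P_\rho^r$ the equivalent $\ell^1$ norm in which a monomial of weight $c$ has norm $\tau^c$. Every nonzero element has a unique monomial of least weight, its initial monomial.

By Dickson's lemma there are finitely many $v_i=Mc_i$, with initial monomials $m_i$ of coefficient one, such that the initial monomial of every nonzero element of $M(P^q)$ is a multiple of some $m_i$. For small $\rho$ we have $c_i\in P_\rho^q$ and $\|v_i-m_i\|\le\frac12\|m_i\|$.

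Assign each multiple of some $m_i$ to the first $m_i$ dividing it. This writes every $f$ as $\sum_iq_i(f)m_i+q_0(f)$, where no monomial of $q_0(f)$ is a multiple of any $m_i$. The operator $\Delta f=\sum_iq_i(f)(v_i-m_i)$ has norm at most $\frac12$. With $f'=(1+\Delta)^{-1}f$ we get
\[f=\sum_iq_i(f')v_i+q_0(f').\]
If $f\in M(P^q)$, then $q_0(f')\in M(P^q)$, and so $q_0(f')=0$. We may therefore take $\Theta f=\sum_iq_i(f')c_i$.
\end{proof}

Give $P_\rho^r$ the norm $\sum_j\|b_j\|$, and its $j$-th basis vector the degree $d_j$. The kernel of $\pi$ in $P_\rho^r$ is closed, since each Taylor coefficient of $\pi(b)$ involves finitely many coefficients of $b$. Hence $\Cov_1(W)=\pi(P_\rho^r)$ is a Banach space for the quotient norm. Since $\pi$ preserves degrees, $\|f\|=\sum_n\|f_n\|$.

For $0<\eps\le1$, let $\Cov_\eps(W)$ be the Banach space of the series $f=\sum f_n$, with $f_n\in\Cov_1(W)$ of degree $n$, such that
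\[\|f\|_\eps=\sum_n\eps^n\|f_n\|<\infty.\]
Put $\rho(\eps)=(\rho_i\eps^{\deg w_i})_i$. Then $\Cov_\eps(W)=\pi(P_{\rho(\eps)}^r)$, so it consists of convergent germs, and
\begin{equation}\label{eq.norm}
\|f\|_\eps=\inf\Bigl\{\sum_j\eps^{d_j}\|b_j\|_{\rho(\eps)}\;\Big|\;\pi(b)=f\Bigr\}.
\end{equation}
A bounded operator between spaces $\Cov_1$ which preserves degrees extends to the spaces $\Cov_\eps$, with the same bound for all $\eps$.

\begin{lemma}\label{lem.bounded}
Let $A\colon\Cov(W)\to\Cov(W')$ be $P$-linear, and assume that it raises the order by at least $c\ge0$. For small $\rho$ there is a constant $C$ such that $\|Af\|_\eps\le C\eps^c\|f\|_\eps$ for all $\eps$ and all $f\in\Cov_\eps(W)$.
\end{lemma}

\begin{proof}
For small $\rho$ the finitely many germs $AQ_j$ belong to $\Cov_1(W')$, and $\|AQ_j\|_\eps\le\eps^{d_j+c}\|AQ_j\|$. Now use \eqref{eq.norm}.
\end{proof}

\begin{proposition}\label{prop.linear}
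Let $A\colon\Cov(W)\to\Cov(W')$ be $P$-linear and degree preserving. For small $\rho$ there is a bounded degree preserving operator $\Sigma_A\colon\Cov_1(W')\to\Cov_1(W)$ such that $A\Sigma_Af=f$ for every $f\in\Cov_1(W')\cap\Image A$.
\end{proposition}

\begin{proof}
Let $\pi$ and $\pi'$ be the presentations of the two modules. Choose a matrix $M_1$ with $\pi'M_1=A\pi$, and a matrix $M_2$ with image $\ker\pi'$. Apply Lemma~\ref{lem.division} to $M_2$ and to $(M_1,M_2)$, obtaining operators $\Theta'$ and $(\Theta_1,\Theta_2)$.

The operator $1-M_2\Theta'$ vanishes on the kernel of $\pi'$, so it induces a bounded linear section $\varsigma$ of $\pi'$ over $\Cov_1(W')$. If $f\in\Image A$, then $\varsigma f$ is in the image of $(M_1,M_2)$. Thus $\Sigma^0=\pi\Theta_1\varsigma$ satisfies $A\Sigma^0f=f$. Finally put $\Sigma_Af=\sum_n(\Sigma^0f_n)_n$. This is bounded because the norms are sums over degrees. It has the required property because $A$ preserves degrees.
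\end{proof}

\bigskip
\section{The linearized system}

We now fix the data of Theorem~\ref{thm.approx}. Let $D'(x)$ and $D''(x)$ be the derivatives of $F$ with respect to $W_0$ and $W_1$ at the point $(x,0,y_0(x,0))$, and write $D(\varphi,\psi)=D'\varphi+D''\psi$. If $y\equiv y_0$ modulo $\m$ and $\eta$ has order at least $n\ge1$, then
\begin{equation}\label{eq.taylor}
F(y+\eta)\equiv F(y)+D\eta\pmod{\m^{n+1}}.
\end{equation}

Let $\bar I=\bigoplus\bar I_n\subset\C[s]$ be the ideal of initial forms of $I$. Choose $n_0$ such that the graded representation $J=\bigoplus_{n\le n_0}\bar I_n$ generates $\bar I$, and let $\bar h\colon J\to\C[s]$ be the inclusion. By averaging there is an equivariant linear map $h\colon J\to I$ with $h(j)\equiv j$ modulo $\m^{n+1}$ for $j\in\bar I_n$.

For $a\in B\otimes J\otimes W_2$ we get elements $a\cdot h$ and $a\cdot\bar h$ of $B\otimes W_2$. The map $a\mapsto a\cdot\bar h$ preserves degrees, while $a\mapsto a\cdot(h-\bar h)$ raises the order by at least one. From $B/\m^{n+1}B=\C\{x\}\otimes\C[s]/\m^{n+1}$ we obtain:
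\begin{equation}\label{eq.initial}
\begin{minipage}{0.84\textwidth}
if $f\in(I+\m^{n+1})B\otimes W_2$ has order at least $n$, then $f_n=a\cdot\bar h$ for some $a$ of degree $n$, which can be taken equivariant if $f$ is.
\end{minipage}
\end{equation}

Let $\sZ$ be the space of triples
\[z=(\varphi,\psi,a)\in\Cov(W_0\oplus W_1\oplus(J\otimes W_2))\]
in which $\varphi$ does not depend on $x$. Those lying in $\Cov_\eps$ form a closed subspace $\sZ_\eps$. Define degree preserving maps with values in $\Cov(W_2)$ by
\[L''(\psi,a)=D''\psi-a\cdot\bar h,\qquad L(\varphi,\psi,a)=D'\varphi+L''(\psi,a).\]
Proposition~\ref{prop.linear} applies to $L''$. It does not apply to $L$, because $\sZ$ is not a $P$-module. The next lemma takes care of $\varphi$.

\begin{lemma}\label{lem.nested}
There is a degree preserving linear map $\ell\colon\Cov(W_2)\to\Cov(W_0)$, with values independent of $x$ and bounded on $\Cov_1(W_2)$, such that $f-D'\ell f\in\Image L''$ for every $f\in L(\sZ)$.
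\end{lemma}

\begin{proof}
Let $E$ be the cokernel of $D''\colon\C\{x\}\otimes W_1\to\C\{x\}\otimes W_2$. The image of $W_0$ in $E$ under $D'$ is finite dimensional. By Krull's theorem it injects into $E/\n^cE$ for some $c$. This quotient is a representation of $G$. By complete reducibility there is an equivariant linear map $E/\n^cE\to W_0$ which is a right inverse of $D'$ on the image of $W_0$.

Let $\ell\colon\C\{x\}\otimes W_2\to W_0$ be the induced map. It vanishes on $\n^c\otimes W_2$ and on the image of $D''$, and $D'(v-\ell D'v)\in\Image D''$ for $v\in W_0$. Applying it to the coefficients of a series in $s$, we get an equivariant $\C\{s\}$-linear map $\ell\colon B\otimes W_2\to\C\{s\}\otimes W_0$.

If $f=L(\varphi,\psi,a)$, then
\[f-D'\ell f=D'(\varphi-\ell D'\varphi)+D''\psi-a\cdot\bar h+D'\ell(a\cdot\bar h).\]
The first two terms lie in $D''(B\otimes W_1)$ and the last two in $\bar IB\otimes W_2$. By averaging, $f-D'\ell f\in\Image L''$.

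It remains to bound $\ell$. Write $w=(u,v)$, where the $u_i$ depend only on $s$ and the $v_i$ belong to $\n$. For a generator $Q$ of $\Cov(W_2)$,
\[\ell(u^\beta v^\gamma Q)=u^\beta\,\ell(v^\gamma Q),\]
and this is zero if $|\gamma|\ge c$. Only finitely many covariants $\ell(v^\gamma Q)$ remain, and they are polynomials. Hence $\|\ell(w^\alpha Q)\|\le C\rho^\alpha$, with $C$ independent of $\alpha$.
\end{proof}

\begin{proposition}\label{prop.splitting}
For small $\rho$ there is a bounded degree preserving operator $\Sigma\colon\Cov_1(W_2)\to\sZ_1$ such that $L\Sigma f=f$ for every $f\in\Cov_1(W_2)\cap L(\sZ)$. Its extension to $\Cov_\eps(W_2)$ satisfies $L\Sigma L\Sigma=L\Sigma$.
\end{proposition}

\begin{proof}
Put $\Sigma f=(\ell f,\Sigma_{L''}(f-D'\ell f))$. The first assertion follows from Lemma~\ref{lem.bounded}, Proposition~\ref{prop.linear} and Lemma~\ref{lem.nested}. The second follows by applying the first to the homogeneous parts of $L\Sigma f$.
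\end{proof}

\bigskip
\section{The approximation theorem}

Let $Q_1,\dots,Q_r$ be the chosen generators of $\Cov(W_0\oplus W_1)$ and put $d=\max d_j$. By \eqref{eq.taylor}, the condition that $y+\eta$ extends a solution $y$ of order $e$ is affine in $\eta$. By averaging, an extendable equivariant solution therefore has an equivariant extension. Replacing $y_0$ by such an extension finitely many times, we may assume that
\[e_0\ge2d.\]
This changes neither $D$ nor the validity of the hypothesis of Theorem~\ref{thm.approx}.

Applying \eqref{eq.initial} for $n=0,\dots,e_0$, we find an equivariant $a_0$ such that $f^0=F(y_0)-a_0\cdot h$ has order greater than $e_0$. For $z=(\eta,a)\in\sZ$ of order greater than $e_0$, where $\eta=(\varphi,\psi)$, put
\[\sF(z)=F(y_0+\eta)-(a_0+a)\cdot h=f^0+Lz+N(z).\]
Thus
\[N(z)=F(y_0+\eta)-F(y_0)-D\eta-a\cdot(h-\bar h),\]
and both $N(z)$ and $\sF(z)$ have order greater than $e_0$. We have to solve $\sF(z)=0$.

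\begin{lemma}\label{lem.lowest}
If $\sF(z)$ has order at least $n>e_0$, then $\sF(z)_n\in L(\sZ)$.
\end{lemma}

\begin{proof}
The pair $y_0+\eta$ is an equivariant solution of order $n-1\ge e_0$. It has an equivariant extension $y_0+\eta+\eta'$, with $\eta'$ of degree $n$. By \eqref{eq.taylor}, the germ $\sF(z)+D\eta'$ belongs to $(I+\m^{n+1})B\otimes W_2$, and it has order at least $n$. By \eqref{eq.initial}, $\sF(z)_n+D\eta'=a'\cdot\bar h$ with $a'$ equivariant.
\end{proof}

\begin{lemma}\label{lem.lipschitz}
For small $\rho$ and every $C_1>0$ there is a constant $C_2$ with the following property. If $\eps$ is small, and $z,z'\in\sZ_\eps$ have order greater than $e_0$ and norm at most $C_1\eps^{e_0+1}$, then
\[\|N(z')-N(z)\|_\eps\le C_2\,\eps\,\|z'-z\|_\eps.\]
\end{lemma}

\begin{proof}
Let $\widetilde D(x,s)$ be the derivative of $F$ with respect to $W_0\oplus W_1$ along $y_0$. The maps $\eta\mapsto(\widetilde D-D)\eta$ and $a\mapsto a\cdot(h-\bar h)$ are $P$-linear and raise the order, so Lemma~\ref{lem.bounded} gives the estimate for them. It remains to consider
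\[N'(\eta)=F(y_0+\eta)-F(y_0)-\widetilde D\eta.\]

Introduce variables $b_1,\dots,b_r$ with trivial action of $G$. By Taylor's formula with integral remainder and Lemma~\ref{lem.luna},
\[N'\Bigl(\sum_jb_jQ_j\Bigr)=\sum_{i,j,l}b_ib_jH_{ijl}(w,b)\,Q'_l,\]
where the $Q'_l$ generate $\Cov(W_2)$ and $H_{ijl}\in\C\{t,b\}$. Choose $\rho$ and $\delta_0$ so small that the $H_{ijl}$ converge absolutely for $|t_i|\le\rho_i$, $|b_j|\le2\delta_0$. On the ball of radius $\delta\le\delta_0$ in $P_{\rho(\eps)}^r$, the maps $b\mapsto b_ib_jH_{ijl}(t,b)$ are then Lipschitz with constant $C\delta$, where $C$ does not depend on $\eps$.

By \eqref{eq.norm} we can write $\eta=\pi(b)$ and $\eta'-\eta=\pi(c)$ with
\[\|b\|\le2\eps^{-d}\|\eta\|_\eps,\qquad\|c\|\le2\eps^{-d}\|\eta'-\eta\|_\eps.\]
We may take $b$ and $c$ of order greater than $e_0$. Since $e_0\ge d$, their components have no constant term, so they may be substituted in the formula above. Both $b$ and $b+c$ lie in the ball of radius $\delta=6C_1\eps^{e_0+1-d}$, and $\delta\le\delta_0$ for small $\eps$. As $\|Q'_l\|_\eps\le1$, we obtain
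\[\|N'(\eta')-N'(\eta)\|_\eps\le C'\eps^{e_0+1-2d}\|\eta'-\eta\|_\eps\]
with $C'$ independent of $\eps$. This is enough, because $e_0\ge2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.approx}]
Fix $\rho$ so small that Proposition~\ref{prop.splitting} and Lemma~\ref{lem.lipschitz} hold and $f^0\in\Cov_1(W_2)$. Put $C_1=1+2\|\Sigma\|\,\|f^0\|$. Following Kuranishi's method \cite{Kur}, consider the equation
\[z=-\Sigma\bigl(f^0+N(z)\bigr).\]
We have $\|f^0\|_\eps\le\eps^{e_0+1}\|f^0\|$ and $N(0)=0$, and $\Sigma$ is bounded uniformly in $\eps$. So, for small $\eps$, the right side is a contraction of the complete metric space
\[\{z\in\sZ_\eps\mid z\text{ has order}>e_0,\ \|z\|_\eps\le C_1\eps^{e_0+1}\}.\]
Let $z=(\eta,a)$ be its fixed point. Then $\sF(z)=(1-L\Sigma)(f^0+N(z))$, and therefore $L\Sigma\sF(z)=0$.

Suppose that $\sF(z)\ne0$, and let $n$ be its order. By Lemma~\ref{lem.lowest} and Proposition~\ref{prop.splitting},
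\[\sF(z)_n=L\Sigma\bigl(\sF(z)_n\bigr)=\bigl(L\Sigma\sF(z)\bigr)_n=0,\]
a contradiction. Thus $y=y_0+\eta$ satisfies $F(y)=(a_0+a)\cdot h\in IB\otimes W_2$.
\end{proof}

\bigskip
\section{The groupoid of a semi-universal deformation}\label{sec.groupoid}

Let $\mathbf F$ be as in Theorem~\ref{thm.versal}. The assumption means that, for two objects $Y,Y'$ over $T$, the functor $(f\colon T'\to T)\mapsto\Isom(f^*Y,f^*Y')$ is represented by a complex space over $T$. In particular $\Aut(X_0)$ is a group object in complex spaces. It is smooth by Cartier's theorem, and we denote by $\la$ its Lie algebra.

A \emph{deformation} of $X_0$ is an object $Y$ over a germ $(T,0)$, together with an identification of its central fibre with $X_0$. A \emph{classifying pair} for $Y$ consists of a map $f\colon(T,0)\to(S,0)$ and an isomorphism $\theta\colon Y\to f^*X$ which is the identity on $X_0$. That $X$ is \emph{semi-universal} means that:
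\begin{enumerate}
\item every deformation has a classifying pair;
\item if $T\subset T'$ are Artinian germs and $Y$ is a deformation over $T'$, every classifying pair for $Y|_T$ extends to $T'$;
\item the Kodaira--Spencer map of $X$ is injective.
\end{enumerate}

Since a noncompact group does not preserve small neighbourhoods of a fixed point, actions of $G$ are understood near $K$, as in \cite{Doan26}. We write maps by their values on points, which are to be read as points with values in arbitrary complex spaces.

\begin{definition}
A \emph{$G$-equivariant structure} on a deformation $Y$ over $(T,0)$ consists of a holomorphic map $(g,\tau)\mapsto g\tau\in T$ and an isomorphism $\beta(g,\tau)\colon Y_\tau\to Y_{g\tau}$, both defined near $K\times\{0\}$ in $G\times T$. We require $g0=0$, $e\tau=\tau$, $\beta(g,0)=\kappa(g)$ and
\[(gg')\tau=g(g'\tau),\qquad\beta(gg',\tau)=\beta(g,g'\tau)\,\beta(g',\tau).\]
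\end{definition}

The compact set $K$ is a maximal totally real submanifold of $G$. It has a basis of Stein neighbourhoods. It also has a basis of neighbourhoods $\Omega=K\exp(i\mathfrak b)$, where $\mathfrak b$ is an invariant ball in the Lie algebra of $K$; these are stable under left and right translation by $K$. A holomorphic function on $\Omega$ which vanishes on $K$ is zero. Working modulo the powers of the maximal ideal of $T$, the same holds for germs on $G\times T$ along $K\times\{0\}$. We call this the \emph{identity principle}.

Choose a representative of $X$ over $S$, and let $R$ be the complex space over $S\times S$ parametrizing isomorphisms $X_y\to X_{y'}$. It is a groupoid, with source $p\colon R\to S$, target $q\colon R\to S$ and units $1_y$. Its fibre over $(0,0)$ is $\Aut(X_0)$.

\begin{lemma}\label{lem.smooth}
The map $p$ is smooth at every point of $\Aut(X_0)$, and $p^{-1}(0)$ coincides with $\Aut(X_0)$ near these points.
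\end{lemma}

\begin{proof}
Let $\alpha\in\Aut(X_0)$. A lifting problem for $p$ at $\alpha$, over Artinian germs $T\subset T'$, consists of a map $f'\colon T'\to S$ and an isomorphism from $f'^*X|_T$ to a pull-back of $X$, reducing to $\alpha$. Change the identification of the central fibre of $f'^*X$ by $\alpha$. Condition (2) then solves the problem. So $p$ is formally smooth, hence smooth, at $\alpha$.

A tangent vector to $p^{-1}(0)$ at $\alpha$ is a vector $v\in T_0S$ together with an isomorphism from the trivial first order deformation to $v^*X$, reducing to $\alpha$. Composing with the constant automorphism $\alpha^{-1}$ and using (3), we get $v=0$. Thus the manifold $p^{-1}(0)$ and its submanifold $\Aut(X_0)$ have the same tangent space at $\alpha$.
\end{proof}

\begin{lemma}\label{lem.chart}
There is a holomorphic map $\xi$, defined near $\Gamma=\{(k,\kappa(k))\mid k\in K\}$ in $G\times R$ and with values in $\la$, such that
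\[\xi(g,\kappa(g)\exp v)=v+O(|v|^2),\qquad\xi(e,1_y)=0,\]
and such that $(g,r)\mapsto(g,p(r),\xi(g,r))$ is an isomorphism of a neighbourhood of $\Gamma$ onto a neighbourhood of $K\times\{0\}\times\{0\}$ in $G\times S\times\la$.
\end{lemma}

\begin{proof}
The graph of $\kappa$ is a closed Stein subspace of $G\times R$, so it has a Stein neighbourhood by Siu's theorem \cite{Siu}. By Lemma~\ref{lem.smooth}, the restriction to the graph of the relative cotangent sheaf of $G\times R\to G\times S$ is free, and left translations identify it with $\la^*\otimes\Oh$. This sheaf is a quotient of the ideal of the graph. Cartan's Theorem B gives a map $\xi$ with the first property. Subtracting $\xi(e,1_{p(r)})$, we obtain the second as well.

Since $p$ is smooth, the map in the statement is a local isomorphism at the points of $\Gamma$. It is injective on the compact set $\Gamma$, hence on a neighbourhood of it.
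\end{proof}

We denote by $\chi(g,y,v)\in R$ the arrow with source $y$ and $\xi(g,\chi(g,y,v))=v$. Then $\chi(e,y,0)=1_y$ and $\chi(g,0,v)=\kappa(g)\exp(v+O(|v|^2))$.

\bigskip
\section{Balanced frames}

\begin{definition}
A \emph{frame} over $f\colon(T,0)\to(S,0)$ is a germ along $K\times\{0\}$ of holomorphic map $\gamma\colon G\times T\to R$ such that
\[p\gamma(g,\tau)=f(\tau),\qquad\gamma(e,\tau)=1_{f(\tau)},\qquad\gamma(g,0)=\kappa(g).\]
It is \emph{balanced} if the function
\[\Psi_\gamma(g,\tau)=\Ad(\kappa(g))^{-1}\int_K\xi\bigl(k,\gamma(kg,\tau)\gamma(g,\tau)^{-1}\bigr)\,dk\]
does not depend on $g$.
\end{definition}

The integrand is defined because $\gamma(kg,0)\gamma(g,0)^{-1}=\kappa(k)$. The pull-back of a balanced frame by a map $T'\to T$ is balanced.

\begin{proposition}\label{prop.balanced}
Over every map $f\colon(T,0)\to(S,0)$ there is exactly one balanced frame.
\end{proposition}

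\begin{proof}
Frames correspond to $\la$-valued germs $u$ with $u(e,\tau)=u(g,0)=0$, by the formula $\gamma(g,\tau)=\chi(g,f(\tau),u(g,\tau))$. In these terms
\[\Psi_\gamma(g,\tau)=\int_K\Phi\bigl(k,g,f(\tau),u(g,\tau),u(kg,\tau)\bigr)\,dk,\]
where
\[\Phi(k,g,y,v,v')=\Ad(\kappa(g))^{-1}\,\xi\bigl(k,\chi(kg,y,v')\chi(g,y,v)^{-1}\bigr).\]
The function $\Phi$ is holomorphic near $K\times K\times\{0\}$ in $G\times G\times S\times\la\times\la$. For $y=0$ the product is computed in the group $\Aut(X_0)$, and we find
\begin{equation}\label{eq.Phi}
\Phi(k,g,0,v,v')=v'-v+O(|v|^2+|v'|^2).
\end{equation}
Note also that, for $u$ holomorphic on $\Omega$, the function $g\mapsto\int_Ku(kg)\,dk$ is constant on $K$, hence on $\Omega$.

We first prove uniqueness. Suppose that two balanced frames have coordinates $u,u'$ which agree modulo $\m_T^n$, with $n\ge1$, and put $\delta=u'-u$. By \eqref{eq.Phi},
\[\Psi_{\gamma'}(g,\tau)-\Psi_\gamma(g,\tau)\equiv\int_K\delta(kg,\tau)\,dk-\delta(g,\tau)\pmod{\m_T^{n+1}}.\]
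The left side and the integral do not depend on $g$. Therefore $\delta(g,\tau)\equiv\delta(e,\tau)=0$ modulo $\m_T^{n+1}$. By induction and Krull's theorem, $u=u'$.

For existence it suffices to treat the identity of $S$. Embed $(S,0)$ in $(\C^N,0)$. By Theorem B on a Stein neighbourhood, $\Phi$ extends to a holomorphic function $\widetilde\Phi$ near $K\times K\times\{0\}$ in $G\times G\times\C^N\times\la\times\la$. Choose $\Omega$ small, and let $E$ be the Banach space of bounded holomorphic maps $u\colon\Omega\to\la$ with $u(e)=0$. The formula
\[\mathcal H(y,u)(g)=\int_K\Bigl(\widetilde\Phi(k,g,y,u(g),u(kg))-\widetilde\Phi(k,e,y,0,u(k))\Bigr)dk\]
defines a holomorphic map from a neighbourhood of zero in $\C^N\times E$ to $E$. By \eqref{eq.Phi}, $\mathcal H(0,0)=0$ and the derivative with respect to $u$ at the origin is $-\mathrm{Id}$. The implicit function theorem gives a holomorphic map $y\mapsto u_y\in E$ with $u_0=0$ and $\mathcal H(y,u_y)=0$. The restriction of $u(g,y)=u_y(g)$ to $\Omega\times S$ is the coordinate of a balanced frame.
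\end{proof}

Let $\sigma$ be the balanced frame over the identity of $S$, and put $gy=q\sigma(g,y)$.

\begin{proposition}\label{prop.action}
The frame $\sigma$ is a $G$-equivariant structure on $X$. The germ $(S,0)$ has an equivariant closed embedding in $T_0S$.
\end{proposition}

\begin{proof}
For $l\in K$ consider
\[\gamma(g,y)=\sigma(gl,y)\,\sigma(l,y)^{-1}.\]
This is a frame over the map $y\mapsto ly$. Since
\[\gamma(kg,y)\gamma(g,y)^{-1}=\sigma(kgl,y)\sigma(gl,y)^{-1},\]
we have $\Psi_\gamma(g,y)=\Ad(\kappa(l))\Psi_\sigma(gl,y)$, so $\gamma$ is balanced. By uniqueness $\gamma(g,y)=\sigma(g,ly)$, that is,
\[\sigma(gl,y)=\sigma(g,ly)\,\sigma(l,y).\]
The two sides have the same source. The identity principle, applied to their coordinates $\xi$, extends the formula to $l$ in a neighbourhood of $K$. Taking targets gives $(gl)y=g(ly)$.

The induced representation of $K$ on $T_0S$ extends to $G$. Choose a map $\iota_0\colon(S,0)\to(T_0S,0)$ whose differential is the identity, and put $\iota(y)=\int_Kk^{-1}\iota_0(ky)\,dk$. Its differential is again the identity, so it is a closed embedding. It commutes with $K$, hence with $G$ near $K$.
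\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.versal}]
The first assertion is Proposition~\ref{prop.action}. Let $(Y,\beta)$ be an equivariant deformation over $(T,0)$. For a classifying pair $(f,\theta)$ and $l\in K$, define a new classifying pair by
\[\theta^l(\tau)=\sigma(l^{-1},f(l\tau))\,\theta(l\tau)\,\beta(l,\tau)\colon Y_\tau\to X_{l^{-1}f(l\tau)}.\]
We look for a pair with $\theta^l=\theta$ for all $l$.

Fix one classifying pair $(f_0,\theta_0)$. For any other, consider the arrow
\[r_\theta(k,\tau)=\sigma(k,f(\tau))\,\theta(\tau)\,\beta(k,\tau)^{-1}\,\theta_0(k\tau)^{-1}\in R,\]
which is the unit for $\tau=0$, and put
\[M_\theta(\tau)=\int_K\Ad(\kappa(k))^{-1}\,\xi(e,r_\theta(k,\tau))\,dk.\]

Classifying pairs correspond to elements $v\in\la\otimes\m_T$, by the formula $\theta(\tau)=\chi(e,f_0(\tau),v(\tau))\,\theta_0(\tau)$. Treating $v$ as an independent variable, $M_\theta$ is a holomorphic germ on $T\times\la$. For $\tau=0$ we have $r_\theta=\kappa(k)\exp(v+O(|v|^2))\kappa(k)^{-1}$, so this germ is $v+O(|v|^2)$. By the implicit function theorem there is exactly one classifying pair with $M_\theta=0$.

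The cocycle identities for $\sigma$ and $\beta$ give $r_{\theta^l}(k,\tau)=r_\theta(kl^{-1},l\tau)$. Hence
\[M_{\theta^l}(\tau)=\Ad(\kappa(l))^{-1}M_\theta(l\tau).\]
If $M_\theta=0$, uniqueness implies $\theta^l=\theta$. This means that
\[f(l\tau)=lf(\tau),\qquad\theta(l\tau)\beta(l,\tau)=\sigma(l,f(\tau))\theta(\tau)\]
for $l\in K$, and then for $l$ near $K$ by the identity principle.

Finally, a classifying map between two semi-universal deformations is an isomorphism. This gives the uniqueness of the equivariant structure.
\end{proof}

\bigskip
\section{Examples and applications}

\begin{example}
Let $\mathbf F$ be the category of proper flat holomorphic maps. The $\Isom$ functors are represented by open subspaces of relative Douady spaces \cite{Pou}. Semi-universal deformations exist by the theorems of Grauert and Douady \cite{Gra74,Dou}; see \cite{Fle1} for the comparison between the various notions of versality.

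A continuous homomorphism from a compact Lie group $K$ to $\Aut(X_0)$ extends holomorphically to the complexification of $K$. Thus every action of $K$ on a compact complex space $X_0$ extends to the total space of its Kuranishi family, and the base is an invariant subgerm of $\operatorname{Ext}^1(\mathbb L_{X_0},\Oh_{X_0})$. No smoothness, reducedness or algebraicity of $X_0$ is needed.
\end{example}

\begin{example}
For flat families of coherent sheaves on a fixed compact complex space, the $\Isom$ functors are open in the linear spaces representing the $\operatorname{Hom}$ functors \cite{Fle2}, and semi-universal deformations exist by \cite{ST}. For holomorphic maps between compact complex spaces one uses \cite{Pou} and \cite{BK}. Theorem~\ref{thm.versal} applies in both cases.
\end{example}

As for algebraic moduli problems, unstable points of the base give isotrivial degenerations.

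\begin{corollary}
In the situation of Theorem~\ref{thm.versal}, let $y\in S\subset T_0S$ be sufficiently close to $0$, and suppose that $0$ is in the closure of $Gy$. Then there is a deformation of $X_0$ over a disc whose fibres outside the origin are all isomorphic to $X_y$.
\end{corollary}

\begin{proof}
Choose $\Omega$ and a $K$-invariant ball $\mathbb B\subset T_0S$ such that $\sigma$ is defined on $\Omega\times(S\cap\mathbb B)$ and lifts the linear action there. Assume $y\in\mathbb B$.

By the Hilbert--Mumford criterion there is a one-parameter subgroup $\lambda$ with $\lim_{t\to0}\lambda(t)y=0$. Conjugating it by an element of its parabolic subgroup, we may assume $\lambda(S^1)\subset K$. Its weight spaces are then orthogonal, so $\lambda(t)y\in\mathbb B$ for $0<|t|\le1$. Subdivide a path from $1$ to $t$ into steps lying in $\Omega$. Applying $\sigma$ at each step shows that $\lambda(t)y\in S$ and $X_{\lambda(t)y}\simeq X_y$. Now pull $X$ back by $t\mapsto\lambda(t)y$.
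\end{proof}

For germs of complex spaces the $\Isom$ functors are not representable, and Theorem~\ref{thm.approx} takes the place of the argument with frames. Let $X_0\subset(V,0)$ be an invariant germ, defined by an equivariant map $f\colon(V,0)\to W$. Lifting coordinates and equations and averaging them, every equivariant deformation over an invariant germ $T\subset(U,0)$ is defined by an equivariant map $H(x,s)$ with $H(x,0)=f(x)$. The next result applies in particular to the equivariant semi-universal deformations constructed in \cite{Doan26}.

\begin{theorem}
Let $X\to S$ be an equivariant deformation of the germ $X_0$ which satisfies condition \textup{(2)} of Section~\ref{sec.groupoid}. Then every equivariant deformation of $X_0$ is equivariantly isomorphic to the pull-back of $X$ by an equivariant holomorphic map.
\end{theorem}

\begin{proof}
Let $X$ be defined by $H'$, and let $S\subset(U',0)$ be defined by an equivariant map $j$. Let the other deformation be defined by $H$, over a germ $T$ with ideal $I$. Consider the equivariant nested system
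\[j(\varphi(s))\equiv0,\qquad H'(\zeta(x,s),\varphi(s))\equiv\Lambda(x,s)H(x,s)\pmod I,\]
in the unknowns $\varphi$, $\zeta-x$ and $\Lambda-1$, with values in $U'$, $V$ and $\operatorname{End}(W)$. The zero pair is a solution of order $0$. A solution of order $e$ congruent to it modulo $\m$ defines a classifying pair over the $e$-th infinitesimal neighbourhood $T_e$ of the origin. By (2), this extends to a classifying pair over $T_{e+1}$.

Represent the extension by $\varphi'$ and $\zeta'$. After changing $\zeta'$ by elements of the ideal $(H)$, we may assume that they reduce to $\varphi$ and $\zeta$. The components of $H'(\zeta',\varphi')-\Lambda H$ then lie in $(H)\cap\m^{e+1}\Oh_{T_{e+1}}\{x\}$, which equals $\m^{e+1}(H)$ by flatness. So $\Lambda$ extends too, and the solution is extendable. Theorem~\ref{thm.approx} now gives a convergent equivariant solution, which is the required isomorphism.
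\end{proof}

\end{document}
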